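# Slash functors and the Dade–Puig splitting theorem by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Biland's two main theorems on Brauer-friendly modules: the existence and uniqueness of slash functors, and the parametrisation of the indecomposable modules. The original argument quotes a splitting theorem of Dade and Puig, which rests on the classification of endopermutation modules for abelian $p$-groups. We prove the splitting theorem as well, without any classification, by counting the Jordan blocks of one matrix and dividing two determinants.

## 1. Statements

Let $\mathcal O$ be a complete discrete valuation ring with maximal ideal $\mathfrak m$ and algebraically closed residue field $k$ of characteristic $p$. We allow $\mathcal O=k$. A bar denotes reduction modulo $\mathfrak m$. Modules are free of finite rank over their coefficient ring, and $L\mid M$ means that $L$ is isomorphic to a direct summand of $M$.

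For a finite $p$-group $P$ and $\mathcal OP$-modules $A,L,M$, write
$$A(P)=A^P\Big/\Big(\mathfrak mA^P+\sum_{Q<P}\operatorname{Tr}_Q^PA^Q\Big),\qquad [L,M]=[L,M]_P=\operatorname{Hom}_{\mathcal O}(L,M)(P).$$
The class of an $\mathcal OP$-map $f$ is $[f]$, and classes can be composed. A *cap* of an $\mathcal OP$-module is an indecomposable summand with vertex $P$. A module $V$ is *endopermutation* if $\operatorname{End}_{\mathcal O}(V)$ has a basis permuted by $P$ under conjugation.

We recall the definitions of [Bi]. Let $G$ be a finite group and $e$ a block idempotent of $\mathcal OG$. An *$e$-subpair* $(P,b)$ consists of a $p$-subgroup $P$ and a block idempotent $b$ of $\mathcal OC_G(P)$ with $\operatorname{br}_P(e)\bar b=\bar b$. A *source triple* $(P,b,V)$ of an indecomposable $\mathcal OGe$-module $X$ consists of an $e$-subpair and an indecomposable $\mathcal OP$-module such that $P$ is a vertex of $X$ and
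$$X\mid \mathcal OGb\otimes_{\mathcal OP}V .$$

For $j=1,2$, let $(Q_j,d_j)$ be an $e$-subpair and $U_j$ an indecomposable endopermutation $\mathcal OQ_j$-module with vertex $Q_j$. The triples $(Q_j,d_j,U_j)$ are *compatible* if
$$\operatorname{Res}_P{}^{g_1}U_1\oplus\operatorname{Res}_P{}^{g_2}U_2$$
is endopermutation whenever $g_1,g_2\in G$ and $(P,b)\le{}^{g_j}(Q_j,d_j)$ for both $j$. A triple compatible with itself is *fusion-stable*. A module is *Brauer-friendly* if it is a direct sum of indecomposable modules with compatible fusion-stable source triples. A category $\mathcal M$ of $\mathcal OGe$-modules is *Brauer-friendly* if $L\oplus M$ is Brauer-friendly for all objects $L,M$.

Let $(P,b)$ be an $e$-subpair and let $PC_G(P)\le H\le N_G(P,b)$. A *$(P,b)$-slash functor* $S$ on $\mathcal M$ consists of $k[H/P]\bar b$-modules $S(M)$ and linear isomorphisms
$$S:[bL,bM]\longrightarrow\operatorname{Hom}_k(S(L),S(M))\qquad(L,M\in\mathcal M)$$
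which preserve identities and composition and satisfy
$$S(h\varphi h^{-1})=hS(\varphi)h^{-1}\quad(h\in H),\qquad S([z])=z\quad(z\in C_G(P)).\tag{1}$$
Condition (1) expresses equivariance under $(C_G(P)\times C_G(P))\Delta H$. An *isomorphism* of slash functors is a family of $kH$-isomorphisms intertwining the images of all $\varphi\in[bL,bM]$. For a linear character $\chi$ of $H/PC_G(P)$, the twist $\chi_*S$ is obtained by multiplying the action of $h$ by $\chi(h)$.

As in [Bi], any $\mathcal OP$-map $f:L\to M$ is then sent to $S([bfb])$. The composition axiom in [Bi] is worded for all such $f$, but it must be read for maps commuting with $b$. Otherwise even the Brauer functor fails it. For example, let $p=3$, let $G$ be dihedral of order $30$, and let $M$ be a rank two module in a nonprincipal block on which $P=C_3$ acts trivially. A reflection $s$ is an $\mathcal OP$-endomorphism with $s^2=1$ and $bsb=0$.

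**Theorem A** ([Bi, Theorem 15]). *Let $\mathcal M$ be a Brauer-friendly category, and let $(P,b)$ and $H$ be as above.*

1. *There is a $(P,b)$-slash functor from $\mathcal M$ to $k[H/P]\bar b$-modules.*
2. *If $S$ and $T$ are two such functors, then $T\cong\chi_*S$ for some linear character $\chi$ of $H/PC_G(P)$.*

**Theorem B** ([Bi, Theorem 20]). *Let $(P,b,V)$ be fusion-stable and put $N=N_G(P,b)$. Let $T$ be a $(P,b)$-slash functor, with $H=N$, on a Brauer-friendly category containing all indecomposable $\mathcal OGe$-modules with source triple $(P,b,V)$. Then $T$ induces a bijection from the isomorphism classes of these modules to those of the indecomposable projective $k[N/P]\bar b$-modules.*

The main difficulty lies in the following result. For a $kP$-module $V$, put
$$\Gamma(V)=\{(\alpha,a)\in\operatorname{Aut}(P)\times GL(V):\ a(uv)=\alpha(u)a(v)\text{ for all }u\in P,\ v\in V\}.$$
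A *splitting character* of $V$ is a homomorphism $\lambda:\Gamma(V)\to k^\times$ such that $\lambda(1,c)=c$ for every scalar $c\in k^\times$.

**Theorem C** (Dade, Puig [Pu]). *Every endopermutation $kP$-module $V$ with $[V,V]=k$ has a splitting character.*

### Earlier proofs

Biland proves Theorem A for $H=PC_G(P)$ using a restriction theorem for source triples. He obtains the general case by quoting [Pu]. The proofs of the splitting theorem known to me depend on Dade's classification of endopermutation modules for abelian $p$-groups [Da]; see the discussion in [La, §11]. Biland deduces Theorem B from a Green correspondence for subpairs and two lemmas on Brauer quotients of induced interior algebras.

Linckelmann [Li, §§2–3] gives a shorter construction of the slashed modules as $kC_G(P)$-modules, using almost source algebras. That construction does not provide the action of the normaliser.

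### What is new

The statements are known. The contribution is a simpler proof, in two respects.

- Theorem C is proved by linear algebra (Section 4). No classification, cohomology, support variety or projectivity criterion is used.
- Theorem B is deduced by applying an explicit functor to a single module (Section 6). No Green or Puig correspondence, theorem of Nagao, or induction of interior algebras is used.

No result of [Bi] or [Pu] is assumed.

Several ideas are borrowed. The vector space $[V,M]$ is used in [Bi]. Lemma 3 is a bimodule argument of the kind used in [Li, §2]. Lifting idempotents to obtain a parametrisation follows Broué [Br] and [Bi]. The reduction of Theorem C to abelian groups is the standard one. The generic operator in Section 4 comes from the theory of generic Jordan types [FPS]. The Jordan type found there is known for endotrivial modules [CFP, §5], and the determinant argument is suggested by the vector bundles of [BP].

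## 2. Standard facts

We use the Krull–Schmidt theorem, the Mackey formula, Rosenberg's lemma and the following textbook facts, all of which are in [Th].

**(F1)** If $A$ has a $P$-stable basis $B$, then $B^P$ gives a basis of $A(P)$. Transitive permutation modules of $p$-groups are indecomposable. Thus a summand of $A$ is isomorphic to the span of some orbits of $B$, and summands of endopermutation modules are endopermutation.

**(F2)** (Higman's criterion.) An indecomposable $\mathcal OP$-module $W$ has vertex $P$ if and only if $[W,W]\ne0$. Otherwise $[W,M]=[M,W]=0$ for all $M$.

**(F3)** (Inclusion of subpairs, [Th, §40].) Let $(P,b)$ and $(Q,d)$ be subpairs with $P\le Q$. If a primitive idempotent $i$ of $(\mathcal OG)^Q$ satisfies $\operatorname{br}_Q(i)\bar d\ne0$ and $\operatorname{br}_P(i)\bar b\ne0$, then $(P,b)\le(Q,d)$.

**(F4)** (Lifting idempotents, [Th, §3].) A surjection of module-finite $\mathcal O$-algebras induces a bijection from the conjugacy classes of primitive idempotents outside its kernel to the conjugacy classes of primitive idempotents of its image.

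We include the usual proof of an elementary lemma of Dade.

**Lemma 1.** *Any two caps $V,W$ of an endopermutation $\mathcal OP$-module $M$ are isomorphic, and $[V,V]=k$.*

*Proof.* Put $E=\operatorname{End}_{\mathcal O}(M)$. Left and right multiplication give an isomorphism $E\otimes E^{\rm op}\cong\operatorname{End}_{\mathcal O}(E)$. By (F1), taking Brauer quotients shows that they also give an isomorphism $E(P)\otimes E(P)^{\rm op}\cong\operatorname{End}_k(E(P))$. Hence $E(P)$ is simple, so it is a matrix algebra over $k$.

The projections onto $V$ and $W$ give nonzero idempotents of $E(P)$. Their corner algebras $[V,V]$ and $[W,W]$ are local, so both idempotents have rank one. Thus $[V,V]=k$, and there are $\mathcal OP$-maps $f:V\to W$ and $f':W\to V$ with $[f'f]=1$. Since $\operatorname{End}_{\mathcal OP}(V)$ is local, $f'f$ is invertible. Hence $V\cong W$. ∎

## 3. The functor $[V,-]$

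The next lemma gives both the induction step for Theorem C and the slash functor itself.

**Lemma 2.** *Let $P$ be a finite normal $p$-subgroup of a possibly infinite group $H$. Let $V$ be an $H$-stable indecomposable $\mathcal OP$-module with $[V,V]=k$, and suppose that $k\otimes V$ has a splitting character $\lambda$. For $\mathcal OH$-modules $L,M$ and $\varphi\in[L,M]$, put*
$$F(M)=[V,M],\qquad F(\varphi)=\varphi\circ-.$$
*Then the spaces $F(M)$ have $k[H/P]$-module structures such that:*

(a) *$F(h\varphi h^{-1})=hF(\varphi)h^{-1}$ for $h\in H$;*

(b) *each $z\in C_H(P)$ acts on $F(M)$ as $F([z])$;*

(c) *if every cap of $\operatorname{Res}_PL$ is isomorphic to $V$, then $F:[L,M]\to\operatorname{Hom}_k(F(L),F(M))$ is bijective.*

*Proof.* Let $a$ be an $\mathcal OP$-automorphism of $V$. The ring $\operatorname{End}_{\mathcal OP}(V)$ is local with residue field $[V,V]=k$, so $\bar a$ is the scalar $[a]$ times a unipotent map. Unipotent maps have $p$-power order, and $\lambda$ kills all elements of $p$-power order. Therefore
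$$\lambda(1,\bar a)=[a].\tag{2}$$

For $h\in H$, let $\alpha_h\in\operatorname{Aut}(P)$ be conjugation by $h$. By stability there is $a_h\in GL(V)$ with $a_hu=\alpha_h(u)a_h$ for all $u\in P$. Rescale it so that $\lambda(\alpha_h,\bar a_h)=1$, and define
$$h\cdot[f]=[hfa_h^{-1}].\tag{3}$$
This makes sense because $f\mapsto hfa_h^{-1}$ preserves $\mathcal OP$-maps and carries traces from $Q$ to traces from ${}^hQ$. By (2), two choices of $a_h$ differ by an automorphism of class $1$, so (3) does not depend on the choice.

Since $a_ha_{h'}$ is a valid choice for $a_{hh'}$, formula (3) defines an action. For $u\in P$ we may take $a_u=u$, because $\lambda$ kills $p$-elements. So $P$ acts trivially. For $z\in C_H(P)$ we may take $a_z=1$, which gives (b). Part (a) is immediate from (3).

Both sides in (c) are additive in the $\mathcal OP$-module $L$. They vanish on indecomposable summands that are not caps. For $L=V$, the map is the identification $[V,M]=\operatorname{Hom}_k(k,[V,M])$. ∎

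## 4. Proof of Theorem C

Put $n=\dim V$ and $E=\operatorname{End}_k(V)$. By hypothesis and (F1), $E$ has a $P$-stable basis $B$ with exactly one fixed element.

In Steps 1 and 2, assume that $P$ is elementary abelian, possibly trivial. Take indeterminates $t_u$ for $u\in P$, and put
$$K=k(t_u:u\in P),\qquad x=\sum_{u\in P}t_u(u-1)\in\operatorname{End}_K(K\otimes V).$$
Then $x^p=0$.

### Step 1. We have $\dim\ker x-\dim\operatorname{im}x^{p-1}=1$

We compute the dimension of the centraliser of $x$ in two ways. The operators $c_u(f)=ufu^{-1}$ and $r_u(f)=fu$ on $E$ all commute with one another. On $K\otimes E$, consider
$$D=\sum_ut_u(c_u-1),\qquad D'=\sum_ut_ur_u(c_u-1).$$
We have $D'(f)=xf-fx$, so $\ker D'$ is the centraliser of $x$.

Let $\Omega\subseteq B$ be a nontrivial orbit. Since $D^p=0$, the kernel of $D$ on $K\Omega$ has dimension at least $|\Omega|/p$. Some $u\in P$ has no fixed point on $\Omega$. Specialising $t_u$ to $1$ and the other variables to $0$ gives the operator $c_u-1$, whose kernel on $k\Omega$ has dimension $|\Omega|/p$. Specialisation cannot increase rank, so the lower bound is attained. Adding the fixed basis element gives
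$$\dim\ker D=1+\frac{n^2-1}{p}.\tag{4}$$

The substitution $t_u\mapsto t_ur_u$ turns $D$ into $D'$. To make this precise, let $K_0=k(t_u^p:u\in P)$. The monomials $t^m=\prod t_u^{m_u}$ with $0\le m_u<p$ form a basis of $K$ over $K_0$. Define a $K_0$-linear bijection $\sigma$ of $K\otimes E$ by
$$\sigma(t^m\otimes f)=t^m\otimes\Big(\prod_ur_u^{m_u}\Big)f .$$
Since $r_u^p=1$, this formula holds for all nonnegative exponents. Thus $\sigma t_u=t_ur_u\sigma$ and $\sigma c_u=c_u\sigma$, so $\sigma D=D'\sigma$. The two kernels therefore have the same dimension over $K_0$, and hence over $K$.

Now let $n_1,\dots,n_s\le p$ be the sizes of the Jordan blocks of $x$. Its centraliser has dimension $\sum_{i,j}\min(n_i,n_j)$, while $n^2=\sum_{i,j}n_in_j$. So (4) gives
$$p-1=p\dim\ker D'-n^2=\sum_{i,j}\min(n_i,n_j)\bigl(p-\max(n_i,n_j)\bigr).$$
All terms are nonnegative, and they all vanish if every block has size $p$. A block with $n_i<p$ contributes the diagonal term $n_i(p-n_i)\ge p-1$. Hence exactly one block has size less than $p$. It follows that $\dim\ker x=s$ and $\dim\operatorname{im}x^{p-1}=s-1$.

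### Step 2. The character is a quotient of two determinants

Let $(\alpha,a)\in\Gamma(V)$ act on $K\otimes V$ by $t_u\mapsto t_{\alpha(u)}$ on $K$ and by $a$ on $V$. This action is $k$-linear and $K$-semilinear, and it commutes with $x$.

Let $A$ be a $\Gamma(V)$-stable $K$-subspace of dimension $d$. Then $\bigwedge^dA$ is a stable line in $K\otimes\bigwedge^dV$. Fix a basis of $\bigwedge^dV$. By unique factorisation in $k[t_u:u\in P]$, this line contains a vector $w$ whose coordinates are polynomials with greatest common divisor $1$, and $w$ is unique up to a factor in $k^\times$.

An element $\gamma\in\Gamma(V)$ permutes the variables and makes an invertible $k$-linear change of coordinates. So $\gamma w$ is another such vector, and
$$\gamma w=\delta_A(\gamma)w$$
for a character $\delta_A:\Gamma(V)\to k^\times$. On scalars, $\delta_A(1,c)=c^d$. By Step 1,
$$\lambda=\delta_{\ker x}\big/\delta_{\operatorname{im}x^{p-1}}$$
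is a splitting character.

### Step 3. Arbitrary $P$

We use induction on $|P|$. Suppose $P\ne1$, and let $Z$ be the group of central elements of order dividing $p$. The group $H=P\rtimes\Gamma(V)$ acts on $V$ and has $Z$ as a normal subgroup.

Since $B^Z$ is nonempty, $[V,V]_Z\ne0$, so $\operatorname{Res}_ZV$ has a cap $U$. By Lemma 1, $[U,U]_Z=k$ and $U$ is unique up to isomorphism. In particular, $U$ is $H$-stable. It has a splitting character by Step 2.

Lemma 2 now makes $W=[U,V]_Z$ a module for $H/Z=(P/Z)\rtimes\Gamma(V)$, with
$$\operatorname{End}_k(W)\cong[V,V]_Z$$
as $P/Z$-modules. The right side has the stable basis $B^Z$, with exactly one fixed element. By induction, the $k[P/Z]$-module $W$ has a splitting character.

The action of $\Gamma(V)$ on $P/Z$ and $W$ gives a homomorphism $\Gamma(V)\to\Gamma(W)$. By Lemma 2(b), it sends $(1,c)$ to $(1,c)$. Composing it with a splitting character of $W$ gives one of $V$. ∎

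If $V$ is an indecomposable endopermutation $\mathcal OP$-module with vertex $P$, then $k\otimes V$ satisfies the hypothesis of Theorem C, by Lemma 1 and (F1). **Thus Lemma 2 applies to every such $V$ that is $H$-stable.**

## 5. Proof of Theorem A

Caps of $bM$ always refer to its restriction to $P$.

**Lemma 3.** *Let $X$ have source triple $(Q,d,U)$, let $(P,b)$ be an $e$-subpair, and let $W$ be a cap of $bX$. Then $(P,b)\le{}^g(Q,d)$ and $W\mid\operatorname{Res}_P{}^gU$ for some $g\in G$.*

*Proof.* Decompose $d$ into orthogonal primitive idempotents of $(\mathcal OG)^Q$. For one of them, say $i$, we have $X\mid\mathcal OGi\otimes_{\mathcal OQ}U$.

Suppose that $\operatorname{br}_Q(i)=0$. By Rosenberg's lemma, $i=\operatorname{Tr}_R^Q(a)$ with $R<Q$ and $a\in(\mathcal OG)^R$. The map $\mathcal OG\otimes_{\mathcal OR}U\to\mathcal OGi\otimes_{\mathcal OQ}U$ given by $y\otimes v\mapsto yi\otimes v$ then has the section
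$$y\otimes v\longmapsto\sum_{q\in Q/R}yqa\otimes q^{-1}v.$$
This is impossible because $Q$ is a vertex of $X$. Hence $\operatorname{br}_Q(i)\bar d=\operatorname{br}_Q(i)\ne0$.

We have $W\mid b\mathcal OGi\otimes_{\mathcal OQ}U$, and $b\mathcal OGi$ is a summand of the permutation $\mathcal O[P\times Q]$-module $\mathcal OG$. By (F1), there is $g\in G$ with
$$\mathcal O[PgQ]\mid b\mathcal OGi,\qquad W\mid\mathcal O[PgQ]\otimes_{\mathcal OQ}U\cong\operatorname{Ind}_{P\cap{}^gQ}^P\operatorname{Res}_{P\cap{}^gQ}{}^gU.$$
Since $W$ has vertex $P$, it follows that $P\le{}^gQ$ and $W\mid\operatorname{Res}_P{}^gU$.

Right multiplication by $g^{-1}$ now gives $\mathcal O[{}^gQ]\mid b\,\mathcal OG\,{}^gi$ as $(P,{}^gQ)$-bimodules. Take Brauer quotients for the conjugation action of $P$. The quotient on the left is nonzero, and the quotient on the right is $\bar b\,kC_G(P)\operatorname{br}_P({}^gi)$. Thus $\bar b\operatorname{br}_P({}^gi)\ne0$, and (F3) gives $(P,b)\le{}^g(Q,d)$. ∎

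**Existence.** If no $bM$ with $M\in\mathcal M$ has a cap, take $S=0$. Otherwise choose an object $L$ and a cap $V$ of $bL$.

Let $W$ be a cap of any $bM$ with $M\in\mathcal M$. Since $L\oplus M$ is Brauer-friendly, Lemma 3 and the definition of compatibility show that $V\oplus W$ is endopermutation. Hence $W\cong V$ by Lemma 1. The $H$-conjugates of $V$ are again caps of $bL$, so $V$ is $H$-stable. Using Lemma 2, set
$$S(M)=F(bM)=[V,bM].\tag{5}$$
By part (b) and linearity, $\bar b$ acts as the identity. Parts (a) and (b) give (1), and part (c) gives the required bijections. So $S$ is a slash functor.

**Uniqueness.** Let $S,T$ be any two slash functors. We may assume that $[bL,bL]\ne0$ for some object $L$, since otherwise both vanish. Choose a primitive idempotent $\varepsilon\in[bL,bL]$. Then $S(\varepsilon)$ and $T(\varepsilon)$ have rank one. Let $v$ and $w$ span their respective images.

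For each $M$, the maps $\varphi\mapsto S(\varphi)v$ and $\varphi\mapsto T(\varphi)w$ are bijections from $[bL,bM]\varepsilon$ to $S(M)$ and $T(M)$. Hence
$$\xi_M(S(\varphi)v)=T(\varphi)w$$
defines linear isomorphisms that intertwine $S(\psi)$ and $T(\psi)$ for every class $\psi$. Any intertwining family of linear maps sends $v$ into $kw$ and is determined by the image of $v$. It is therefore a scalar multiple of $\xi$.

For $h\in H$, the family $h\xi h^{-1}$ is intertwining, by (1). Thus $h\xi h^{-1}=\chi(h)\xi$ for a character $\chi$ of $H$. This character is trivial on $P$, which acts trivially, and on $C_G(P)$, by the second condition in (1). So $\xi$ is an isomorphism $\chi_*S\to T$. ∎

## 6. Proof of Theorem B

By fusion-stability and Lemma 1, $V$ is $N$-stable. Formula (5), with $H=N$, therefore defines an additive functor $S$ from *all* $\mathcal OG$-modules to $k[N/P]\bar b$-modules. We apply it to
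$$Y=\mathcal OGb\otimes_{\mathcal OP}V.$$
Let $\iota:V\to bY$ be the map $v\mapsto b\otimes v$.

**Step 1. There is an isomorphism $S(Y)\cong k[N/P]\bar b$ sending $[\iota]$ to $\bar b$.**

As an $(N,N)$-bimodule,
$$\mathcal OG=\mathcal ON\oplus\mathcal O[N_G(P)\smallsetminus N]\oplus\mathcal O[G\smallsetminus N_G(P)].$$
Multiplication by $b$ on both sides kills the middle term, because distinct blocks of $\mathcal OC_G(P)$ are orthogonal. By the Mackey formula, the last term contributes no cap to $bY$. Hence $S(Y)=\bar b\,F(\mathcal ON\otimes_{\mathcal OP}V)$. Now
$$F(\mathcal ON\otimes_{\mathcal OP}V)=\bigoplus_{g\in N/P}[V,g\otimes V]$$
is a sum of lines which, by (3), are permuted regularly by $N/P$. It is thus free of rank one on the class of $v\mapsto1\otimes v$. This proves the claim.

**Step 2. The map $S:\operatorname{End}_{\mathcal OG}(Y)\to\operatorname{End}_{kN}(S(Y))$ is onto.**

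Given an endomorphism $\theta$ of $S(Y)$, write $\theta([\iota])=[f]$ for an $\mathcal OP$-map $f:V\to bY$. The endomorphism $\phi(y\otimes v)=yf(v)$ of $Y$ satisfies $\phi\iota=f$. So $S(\phi)$ and $\theta$ agree on the generator $[\iota]$, and they are equal.

By (F4) and Step 1, $S$ induces a bijection from the isomorphism classes of indecomposable summands $X$ of $Y$ with $S(X)\ne0$ to those of the indecomposable projective $k[N/P]\bar b$-modules.

**Step 3. These summands are exactly the indecomposable $\mathcal OGe$-modules with source triple $(P,b,V)$.**

Let $X$ be an indecomposable summand of $Y$ with $S(X)\ne0$. Then $\operatorname{Res}_PX$ has a cap, and $X\mid Y\mid\operatorname{Ind}_P^GV$. So $P$ is a vertex of $X$. Since $\operatorname{br}_P(b-be)=0$, multiplication by $b-be$ has class zero in $[X,X]$. If $eX$ were zero, this map would be the projection onto $bX$, forcing $S(X)=0$. Hence $eX=X$, and $(P,b,V)$ is a source triple of $X$.

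Conversely, let $X$ have this source triple, and let $\pi:Y\to X$ be a split surjection. It factors as
$$Y\longrightarrow\operatorname{Ind}_P^G(bX)\longrightarrow X,\qquad y\otimes v\longmapsto y\otimes\pi\iota(v)\longmapsto y\,\pi\iota(v).$$
So $X\mid\operatorname{Ind}_P^G(bX)$. Since $X$ has vertex $P$, the module $bX$ has a cap. By Lemma 3, each of its caps is an $N$-conjugate of $V$, hence isomorphic to $V$. Thus $S(X)\ne0$.

**Step 4. Passage from $S$ to $T$.**

The last paragraph and Lemma 2 show that $S$ is a slash functor on the category of indecomposable modules with source triple $(P,b,V)$. On that category, $T\cong\chi_*S$ by Theorem A(2). Since $\chi$ is trivial on $PC_G(P)$, twisting by $\chi$ permutes the isomorphism classes of indecomposable projective $k[N/P]\bar b$-modules. So $T$ also induces a bijection. ∎
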